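\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareMathAlphabet{\cyr}{U}{wncy}{m}{n}
\newcommand{\Sha}{\cyr{X}}
\newcommand{\sha}{\cyr{x}}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\LN}{\operatorname{LN}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
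\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hasse--Weil $L$-functions over a function field]{A motivic formula for Hasse--Weil $L$-functions over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $V$ be a smooth projective variety over a function field $K$, in any number of variables, over a finite field $k$. We show that each cohomological factor of the $L$-function of $H^i(V)$ is the Frobenius polynomial of an effective Chow motive over $k$. Kahn proved this for $i=1$ in one variable. When $K=k(C)$ for a curve $C$ and $M$ is a motive of abelian type over $K$, with arbitrary bad reduction, we also construct a Chow motive over $k$ which is functorial in $M$ and has realisation $H^*(\bar C,j_*H_l(M))$.
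\end{abstract}
\subjclass[2020]{11G40, 14C15}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The $L$-function of a smooth projective variety}
Fix a finite field $k=\F_q$ of characteristic $p$, with algebraic closure $\bar k$ and Galois group $G_k$. A bar over a $k$-scheme denotes base change to $\bar k$, and $l$ is always a prime different from $p$.

Let $C$ be a smooth, projective, geometrically connected $k$-curve, with function field $K$ and generic point $j:\Spec K\to C$. A smooth projective $K$-variety $V$ has geometric cohomology groups $H^i_l(V)$ and Hasse--Weil $L$-functions
\begin{equation}\label{eqL}
L(H^i(V),s)=\prod_{c}\det(1-\pi_cN(c)^{-s}\mid H^i_l(V)^{I_c})^{-1}.
\end{equation}
Here $c$ runs through the closed points of $C$, $I_c$ is an inertia group and $\pi_c$ a geometric Frobenius. By Grothendieck's trace formula, \eqref{eqL} is the value at $t=q^{-s}$ of $P_1/P_0P_2$, where
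\[P_r(t)=\det(1-\pi t\mid H^r(\bar C,j_*H^i_l(V)))\]
and $\pi$ is the geometric Frobenius of $k$. We ask whether the $P_r$ come from pure motives over $k$. We use the following notation.

\begin{itemize}
\item $\sM(F)$ is the category of contravariant Chow motives over a field $F$, with rational coefficients \cite{Sc}. We write $\bL$ for the Lefschetz motive and $CH^n(M)=\Hom(\bL^n,M)$.
\item A motive $M$ has \emph{weight $w$} if $H^m_l(M)=0$ for all $m\ne w$ and all $l$.
\item A motive is \emph{of abelian type} if it is a direct summand of $h(Y)\otimes\bL^n$, where $n\in\Z$ and $Y$ is a disjoint union of products of smooth projective curves. This class contains the motives of abelian varieties and is stable under tensor products.
\item For $N\in\sM(k)$, $Z(N,t)=\prod_m\det(1-\pi t\mid H^m_l(N))^{(-1)^{m+1}}$.
\end{itemize}

For $i=1$ the question concerns abelian varieties, and it is answered by the main theorem of \cite{K}.

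\begin{ThA}[Kahn] Let $V=A$ be an abelian variety with $K/k$-trace $B$, and let $i=1$. Then
\begin{gather*}
P_0(t)=Z(h^1(B),t),\qquad P_2(t)=Z(h^1(B),qt),\\
P_1(t)=Z(\ln(A),qt)^{-1}Z(\sha(A),t)^{-1}.
\end{gather*}
Here $\ln(A)$ is the Artin motive of $A(K\bar k)/B(\bar k)$, and $\sha(A)\in\sM(k)$ is effective of weight $2$, with realisation $V_l(\Sha(A,K\bar k))(-1)$.
\end{ThA}

This theorem says two things: the $P_r$ are motivic, and the motives can be constructed from the geometry of $A$. We prove the first statement for all $V$ and $i$, in any number of variables. We extend the second to motives of abelian type.

For the first statement, let $X$ be any integral projective $k$-variety, of dimension $d$ and with function field $K$. A smooth projective $K$-variety $V$ extends to a smooth projective morphism $f:\sV\to U$ over some smooth dense open subset $u:U\hookrightarrow X$. Put
\begin{gather*}
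IH^r(\bar X,H^i_l(V))=H^{r-d}(\bar X,u_{!*}(R^if_*\Q_l[d])),\\
P_r(t)=\det(1-\pi t\mid IH^r(\bar X,H^i_l(V))),\\
L(X,H^i(V),s)=\prod_{r=0}^{2d}P_r(q^{-s})^{(-1)^{r+1}}.
\end{gather*}
For $X=C$ these are the groups and functions considered above.

\begin{Th}\label{t1} For all $X$, $V$, $i$ and $r$, there is an effective Chow motive $N_r\in\sM(k)$, of abelian type and of weight $i+r$, such that
\[P_r(t)=Z(N_r,t)^{(-1)^{i+r+1}}.\]
For every $l$, the realisation of $N_r$ is the semisimplification of the $G_k$-module $IH^r(\bar X,H^i_l(V))$. In particular,
\[L(X,H^i(V),s)=Z(N_0\oplus\dots\oplus N_{2d},q^{-s})^{(-1)^i}.\]
\end{Th}

Nothing is assumed about the singularities of $X$, the degenerations of $V$ or its K\"unneth projectors. The case $V=\Spec K$ concerns the intersection cohomology of an arbitrary projective variety. It is not hard to deduce from Honda--Tate theory that some power of $P_r$ is motivic. The content of Theorem \ref{t1} is that no power is needed.

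The $N_r$ are built from the eigenvalues of Frobenius, and we claim no correspondence between them and $V$. The next theorem gives a geometric construction. We return to $K=k(C)$. If $M\in\sM(K)$ has weight $w$, we define $L(M,s)$ and $P_0,P_1,P_2$ as above, using $H^w_l(M)$.

\begin{Th}\label{t2} For each $w\in\Z$ there is an additive functor $M\mapsto h(C,M)$, from motives of abelian type and weight $w$ over $K$ to $\sM(k)$, with the following properties.

a) For all $l$ and $r$ there are natural $G_k$-equivariant isomorphisms
\[H^{w+r}_l(h(C,M))\simeq H^r(\bar C,j_*H^w_l(M)).\]
Hence $L(M,s)=Z(h(C,M),q^{-s})^{(-1)^w}$.

b) The functor commutes with finite extensions of $k$, and $h(C,M^*)\simeq h(C,M)^*\otimes\bL$. If $M$ is a direct summand of $h(V)$, then $h(C,M)$ is a direct summand of the motive of a smooth projective $k$-variety of dimension $\dim V+1$.

c) For $2n\le w+1$ there is a natural isomorphism
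\[CH^n(h(C,M))\simeq CH^n(M).\]

d) Suppose that $M\simeq N_K\oplus M'$, where $N\in\sM(k)$ is of abelian type and $H^0(\bar C,j_*H^w_l(M'))=0$ for all $l$. Then
\[h(C,M)\simeq N\oplus h^1(C,M)\oplus (N\otimes\bL),\]
where $h^1(C,M)$ is a Chow motive of weight $w+1$.
\end{Th}

The hypothesis of d) holds for $h^1(A)$, for the symmetric powers of a non-isotrivial elliptic curve, and for every $h^i(A)$ if the geometric monodromy of $A$ is Zariski dense in the symplectic group. Without it, $h(C,M)$ still splits into three weights modulo homological equivalence, because the projectors are polynomials in Frobenius \cite{KM}.

Let $w=2n-1$. By b) and c), $CH^n(M)=\Hom(\bL^n,h(C,M))$ and $CH^{1-n}(M^*)=\Hom(h(C,M),\bL^n)$. Composition therefore defines a pairing
\begin{equation}\label{eqh}
CH^n(M)\times CH^{1-n}(M^*)\to\Q,
\end{equation}
a motivic form of Beilinson's geometric height pairing \cite{Be}. Let $\rho(M)$ be its rank. Passing to the limit over finite extensions of $k$, let $\LN(M)$ be the quotient of $CH^n(M_{K\bar k})$ by the left kernel of the pairing.

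\begin{Cor}\label{c3} Let $M\in\sM(K)$ be of abelian type and weight $2n-1$.

a) The $G_k$-module $\LN(M)$ is finite-dimensional. If $\ln(M)$ is its Artin motive, there is a decomposition $h(C,M)\simeq(\ln(M)\otimes\bL^n)\oplus T$. For every $l$,
\[\ord_{s=n}L(M,s)=\rho(M)+\dim H^{2n}_l(T)(n)^{(1)},\]
where ${}^{(1)}$ denotes the generalised $1$-eigenspace of Frobenius.

b) Under the hypothesis of Theorem \ref{t2} d), there is a Chow motive $\sha(M)$ of weight $2n$ with $h^1(C,M)\simeq(\ln(M)\otimes\bL^n)\oplus\sha(M)$, and
\begin{gather*}
P_0(t)=Z(N,t),\qquad P_2(t)=Z(N,qt),\\
P_1(t)=Z(\ln(M),q^nt)^{-1}Z(\sha(M),t)^{-1}.
\end{gather*}
\end{Cor}

For $M=h^1(A)$ this gives back Theorem A, see Remark \ref{rA}. In general, the equality $\ord_{s=n}L(M,s)=\rho(M)$ predicted by Beilinson and Bloch is Tate's conjecture on the order of the pole for the single motive $h(C,M)$. Other links between these conjectures are studied in \cite{Br}.

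We also extend the comparison made in \cite[Th. 3]{K} with the zeta function of a fibred surface.

\begin{Cor}\label{c4} Let $g:\sX\to C$ be a morphism from a smooth projective $k$-variety. Suppose that its generic fibre $V$ is smooth and that $h(V)$ is of abelian type, and choose a decomposition $h(V)=\bigoplus h^i(V)$ by weights. Then there are motives $D_c\in\sM(k(c))$, almost all zero, such that
\[h(\sX)\simeq\bigoplus_ih(C,h^i(V))\oplus\bigoplus_cD_c\quad\text{in }\sM(k).\]
Thus $\zeta(\sX,s)=\prod_iL(H^i(V),s)^{(-1)^i}\prod_c\zeta(D_c,s)$.
\end{Cor}

Ideally, each group $H^r(\bar C,j_*H^i_l(V))$ would itself be the realisation of a Chow motive, for every $V$. We do not prove this. It follows from Theorem \ref{t1} if Frobenius acts semisimply on these groups, which is expected but not known. Already for $V=Y_K$ with $Y$ defined over $k$, it asks for a Chow motive with realisation $H^i_l(Y)$, a weak form of Murre's Chow--K\"unneth conjecture.

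\subsection{The method}
Under the Tate conjecture, simple motives over $k$ are classified by Weil numbers, and the multiplicity of an eigenvalue is governed by local invariants at $p$ and $\infty$ \cite[\S 2]{M1}; see \cite{MR} for effective motives. For Theorem \ref{t1} we construct the predicted Chow motives directly. We then verify the local conditions for $P_r$. At $p$ we use the $p$-adic intersection cohomology of Abe and Caro \cite{AC}. At $\infty$ we use a parity argument of the kind found in \cite{SZ}.

The Tate conjecture for abelian varieties over finite fields has recently been deduced from the Hodge conjecture for CM abelian varieties \cite{O,M2}. It gives another approach to Proposition \ref{pHT}, and it implies that the $N_r$ are unique up to isomorphism. None of our proofs depends on it.

For Theorem \ref{t2} we construct a motive $j_{!*}M$ over $C$ and push it forward to $k$. The closest earlier work is the intermediate extension of Wildeshaus \cite{W1}. It takes a suitably stratified compactification as input, and it is functorial modulo an ideal of morphisms. Its comparison with realisations in \cite{W1} uses Lieberman's theorem that homological and numerical equivalence agree on abelian varieties in characteristic $0$. Motivic decompositions for toroidal abelian fibrations are obtained in \cite{BFIM}.

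Here the finiteness of $k$ gives a more rigid construction. The boundary motive of $M$ at a closed point splits canonically according to the weights of Frobenius, and we discard the part of weight $>w$. This is Morel's weight truncation \cite{Mo}; see \cite{V} for motivic versions. The result is a true functor and has the right Chow groups. To see that it is a Chow motive we use a theorem of Clozel, in the way Ancona does in \cite{An}; see also \cite{W2}.

\subsection*{Contents of this paper}
Section \ref{s2} constructs motives from Weil numbers, and Section \ref{s3} proves Theorem \ref{t1}. Section \ref{s4} contains three lemmas on mixed motives over a finite field. Theorem \ref{t2} is proved in Section \ref{s5} and its corollaries in Section \ref{s6}.

\section{Chow motives with a given Frobenius eigenvalue}\label{s2}

\subsection{Motives of abelian type}\label{sab}
These motives are stable under direct sums, tensor products, duals and extension of scalars. They are also stable under restriction of scalars along a finite separable extension $F'/F$, that is, under viewing an $F'$-variety as an $F$-variety. They include Artin motives and the components $h^i(A)$ of an abelian variety $A$. The algebra $\End^0(A)$ acts on the right on $h^1(A)$ \cite{Sc}.

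A motive $M$ of abelian type is finite-dimensional, so its numerically trivial endomorphisms form a nilpotent ideal (\cite{Ki}, \cite[Prop. 9.1.14]{AK}). Hence idempotents lift from numerical equivalence, and $M=0$ as soon as $H^*_l(M)=0$ for one $l$. Lifting the K\"unneth projectors writes $M$ as a direct sum of motives each having a weight.

\subsection{Weil integers}
A \emph{Weil integer of weight $w\ge0$} for $\F_q$ is an algebraic integer $\alpha$ all of whose complex conjugates have absolute value $q^{w/2}$. Either $\alpha^2=q^w$, or $F=\Q(\alpha)$ is a CM field and $\alpha\bar\alpha=q^w$. For a place $v$ of $F$, define an element of $\Q/\Z$ by
\[
\inv_v(\alpha)=
\begin{cases}
[F_v:\Q_p]\,v(\alpha)/v(q)&\text{if }v\mid p,\\
w/2&\text{if $v$ is real},\\
0&\text{otherwise.}
\end{cases}
\]
Let $e(\alpha)$ be the least positive integer killing all the $\inv_v(\alpha)$, and let $m_\alpha$ be the minimal polynomial of $\alpha$ over $\Q$.

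For $w=1$, the Honda--Tate theorem \cite{T} provides a simple abelian variety whose Frobenius has characteristic polynomial $m_\alpha^{e(\alpha)}$. Its endomorphism algebra is the central division $F$-algebra with invariants $\inv_v(\alpha)$, and $\alpha$ is its Frobenius endomorphism.

\begin{prop}\label{pHT} Let $\alpha$ be a Weil integer of weight $w$. There is an effective motive $N(\alpha)\in\sM(k)$, of abelian type and weight $w$, such that for every $l$ Frobenius acts semisimply on $H^w_l(N(\alpha))$ with characteristic polynomial $m_\alpha^{e(\alpha)}$.
\end{prop}

\begin{proof}
If $w=0$, then $\alpha$ is a root of unity, $e(\alpha)=1$, and we take an Artin motive. If $w=1$, we take $h^1$ of the above abelian variety. If $\alpha^2=q^w$, then $\alpha=q^n\alpha'$ for a Weil integer $\alpha'$ of weight $0$ or $1$ with the same invariants, and we take $N(\alpha')\otimes\bL^n$. We may thus assume that $F$ is a CM field and $w\ge2$. Put $e=e(\alpha)$.

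1) \emph{A splitting field.} Let $F_0$ be the maximal totally real subfield of $F$. By weak approximation and Krasner's lemma, there is a totally real extension $E_0/F_0$ of degree $e$ which has a single place above each $p$-adic place of $F_0$. Then $E=FE_0$ is a CM field of degree $e$ over $F$. For a normalised valuation $u\mid p$ of $E$, put
\[d_u=[E_u:\Q_p],\qquad n_u=d_u\,u(\alpha)/u(q).\]
We have $n_u\ge0$ and $n_u+n_{\bar u}=wd_u$.

The $n_u$ are integers. Indeed, let $v$ be the place of $F$ below $u$. If $v\ne\bar v$, then $F_v$ is a completion of $F_0$, so $[E_u:F_v]=e$ and the class of $n_u$ in $\Q/\Z$ is $e\inv_v(\alpha)=0$. If $v=\bar v$, then $u(\alpha)/u(q)=w/2$ and $d_u$ is even.

We can therefore write $n_u=n_{u,1}+\dots+n_{u,w}$ with integers $n_{u,b}\ge0$ such that $n_{u,b}+n_{\bar u,b}=d_u$. If $u=\bar u$, take $n_{u,b}=d_u/2$. Otherwise, choose one $u$ in each conjugate pair and write $n_u\in[0,wd_u]$ as a sum of $w$ integers in $[0,d_u]$.

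2) \emph{Factoring a power of $\alpha$.} For $m$ sufficiently divisible, each ideal
\[\mathfrak a_b=\prod_{u\mid p}\mathfrak p_u^{\,m\,u(q)\,n_{u,b}/d_u}\qquad(1\le b\le w)\]
is well defined and principal, say $\mathfrak a_b=(x_b)$. Since $\mathfrak a_b\bar{\mathfrak a}_b=(q^m)$, the element $\beta_b=q^mx_b/\bar x_b$ generates $\mathfrak a_b^2$. Put $\nu=2m$. Then $\beta_b\in E$ is a Weil integer of weight $1$ for $k'=\F_{q^\nu}$, and
\begin{equation}\label{eqb}
d_u\,u(\beta_b)/u(q^\nu)=n_{u,b}.
\end{equation}
The quotient $\beta_1\cdots\beta_w/\alpha^\nu$ has absolute value $1$ at every place of $E$, so it is a root of unity. After replacing $m$ by a multiple and the $x_b$ by the corresponding powers, we have $\beta_1\cdots\beta_w=\alpha^\nu$.

3) \emph{A motive over $k'$.} Let $\Delta_b$ be the endomorphism algebra of the simple abelian variety over $k'$ attached to $\beta_b$. The field $E$ has no real place and the numbers \eqref{eqb} are integers, so $E$ splits $\Delta_b$. Hence $E$ embeds over $\Q(\beta_b)$ in the algebra of matrices over $\Delta_b$ of size $[E:\Q(\beta_b)]/e(\beta_b)$. This yields an abelian variety $B_b$ over $k'$ of dimension $[E:\Q]/2$, with $E\subset\End^0(B_b)$ and with Frobenius $\beta_b$. The module $H^1_l(B_b)$ is then free of rank $1$ over $E\otimes\Q_l$.

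The algebra $E^{\otimes w}$ acts on $h^1(B_1)\otimes\dots\otimes h^1(B_w)$. Multiplication $E^{\otimes w}\to E$ is the projection onto a direct factor; let $N'$ be the corresponding direct summand of this motive. Then $E$ acts on $N'$, the module $H^w_l(N')$ is free of rank $1$ over $E\otimes\Q_l$, and the Frobenius endomorphism of $N'$ is $\beta_1\cdots\beta_w=\alpha^\nu$.

4) \emph{Descent.} Let $N''\in\sM(k)$ be obtained from $N'$ by restriction of scalars. It is effective, of abelian type and of weight $w$. Its Frobenius endomorphism $\pi$ commutes with $E$ and satisfies $\pi^\nu=\alpha^\nu$. So
\[\frac1\nu\sum_{n=0}^{\nu-1}(\pi\alpha^{-1})^n\]
is an idempotent of $\End(N'')$. Let $N(\alpha)$ be its image. The realisation of $N''$ is induced from that of $N'$, so it is $(E\otimes\Q_l)[\pi]/(\pi^\nu-\alpha^\nu)$. The realisation of $N(\alpha)$ is thus $E\otimes\Q_l$, with $\pi$ acting as $\alpha$. This action is semisimple, with characteristic polynomial $m_\alpha^{[E:F]}=m_\alpha^e$.
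\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

We may assume $V$ connected. Put $\sF=R^if_*\Q_l$, $\sP=u_{!*}(\sF[d])$ and $IH^r=H^{r-d}(\bar X,\sP)$. By Deligne, $\sF$ is pure of weight $i$, and its local Frobenius polynomials are rational and independent of $l$.

\subsection{Integrality}

\begin{lemma}\label{lint} The polynomial $P_r$ lies in $\Z[t]$ and is independent of $l$. Its inverse roots are Weil integers of weight $i+r$.
\end{lemma}

\begin{proof}
By \cite{dJ}, a projective closure of $\sV$ over $X$ has an alteration $\sX$ which is smooth and projective over $k$. Let $g:\sX\to X$ be the projection. The map $\sX_U\to\sV$ is a proper, generically finite surjection of smooth varieties, so $Rf_*\Q_l$ is a direct summand of $u^*Rg_*\Q_l$. The perverse cohomology sheaves of $Rg_*\Q_l$ are pure. By \cite[5.3.11]{BBD}, $\sP$ is therefore a direct summand of ${}^pH^{i+d}(Rg_*\Q_l)$. The perverse Leray spectral sequence degenerates for reasons of weight, so $IH^r$ is a subquotient of $H^{i+r}(\bar\sX,\Q_l)$. This proves the last assertion.

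By Gabber's theorem on intermediate extensions \cite[Th. 3]{F}, the product $\prod_rP_r^{(-1)^{r+1}}$ lies in $\Q(t)$ and is independent of $l$. As the $P_r$ have different weights, the same holds for each of them.
\end{proof}

From now on, $\alpha$ is an inverse root of $P_r$ and $\mu(\alpha)$ is its multiplicity.

\subsection{The real places}

\begin{lemma}\label{lreal} If $i+r$ is odd and $\alpha^2=q^{i+r}$, then $\mu(\alpha)$ is even.
\end{lemma}

\begin{proof}
Poincar\'e duality and the hard Lefschetz theorem on the fibres of $f$ give a perfect $(-1)^i$-symmetric pairing $\sF\otimes\sF\to\Q_l(-i)$. After shifting, we get a $(-1)^{i+d}$-symmetric pairing $\sF[d]\otimes\sF[d]\to\omega_U(-i-d)$, where $\omega$ denotes the dualising complex. The functor $u_{!*}$ is fully faithful and commutes with duality. So this pairing extends uniquely to a pairing $\sP\otimes\sP\to\omega_X(-i-d)$, which is perfect. By uniqueness it has the same symmetry.

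Let $\eta$ be an ample class on $X$. For $r\le d$, the map $\eta^{d-r}:IH^r\to IH^{2d-r}(d-r)$ is bijective \cite[5.4.10]{BBD}. Hence $\langle x,\eta^{d-r}y\rangle$ is a perfect $G_k$-equivariant pairing
\[IH^r\times IH^r\to\Q_l(-i-r),\]
of sign $(-1)^{i+d}(-1)^{r-d}=(-1)^{i+r}$. The Lefschetz isomorphism gives such a pairing for $r>d$ as well.

Over $\bar\Q_l$, this pairing puts the generalised eigenspaces for $\alpha$ and $q^{i+r}/\alpha$ in duality. Under our hypotheses these two spaces coincide and the pairing is alternating. So their dimension is even.
\end{proof}

\subsection{The $p$-adic places}
Write $q=p^a$. By an \emph{isocrystal over $k$} we mean a finite-dimensional vector space over $W(k)[1/p]$ with a $\sigma$-linear bijection $\Phi$, where $\sigma$ lifts $x\mapsto x^p$. The map $\Phi^a$ is linear. The next lemma is classical.

\begin{lemma}\label{liso} Let $\lambda\in\bar\Q_p$ be an eigenvalue of $\Phi^a$ of multiplicity $\mu$. Then $\mu\,[\Q_p(\lambda):\Q_p]\,v_p(\lambda)\in a\Z$, where $v_p(p)=1$.
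\end{lemma}

\begin{proof}
Since $\Phi$ commutes with $\Phi^a$, the characteristic polynomial of $\Phi^a$ is fixed by $\sigma$, so it has coefficients in $\Q_p$. Let $Q$ be the minimal polynomial of $\lambda$ over $\Q_p$. The kernel of $Q(\Phi^a)^\mu$ is stable under $\Phi$, and $\Phi^a$ has characteristic polynomial $Q^\mu$ on it. If $\Phi$ has matrix $S$ on this kernel, then $\Phi^a$ has matrix $S\sigma(S)\cdots\sigma^{a-1}(S)$. Taking determinants gives $\mu\,v_p(Q(0))=a\,v_p(\det S)$.
\end{proof}

\begin{prop}\label{pp} There are finitely many isocrystals $D^n$ over $k$ such that
\begin{equation}\label{eqp}
\prod_rP_r(t)^{(-1)^{r}}=\prod_n\det(1-\Phi^at\mid D^n)^{(-1)^{n}}.
\end{equation}
\end{prop}

\begin{proof}
We use two known results.

(i) For a smooth projective morphism $f$, Ogus's convergent $F$-isocrystal $R^if_*\mathcal O$ is overconvergent \cite{La}. Its fibres are the rational crystalline cohomology groups of the fibres of $f$. By \cite{KM}, it has the same local Frobenius polynomials as $R^if_*\Q_l$.

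(ii) On quasi-projective varieties over a finite field, Abe and Caro study overholonomic $F$-complexes \cite{AC}. These have the six operations and intermediate extensions, and they include overconvergent $F$-isocrystals on smooth varieties. Call such a complex \emph{compatible} with an $l$-adic complex if their local $L$-factors at all closed points are rational and equal. Compatibility is preserved by the six operations, and by the intermediate extension of pure perverse objects. This is the Gabber--Fujiwara independence theorem of \cite[\S 4.3]{AC}.

We apply these results over the ground field $\F_p$, with coefficients in $\Q_p$, regarding $U$, $X$ and $\Spec k$ as $\F_p$-varieties. By (i), there is a pure overholonomic $F$-module $\sE$ on $U$ which is compatible with $\sF[d]$. By (ii), its intermediate extension to $X$ is compatible with $\sP$, and the two direct images under $X\to\Spec k$ are compatible. On the $\F_p$-variety $\Spec k$, the cohomology objects of an overholonomic $F$-complex are isocrystals over $k$ in the above sense. After a shift by $d$, compatibility at its unique point is \eqref{eqp}.
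\end{proof}

\subsection{Conclusion}
Let $v\mid p$ be a place of $\Q(\alpha)$, and embed $\Q(\alpha)$ in $\bar\Q_p$ accordingly. By Lemma \ref{lint}, only one factor on the left of \eqref{eqp} vanishes at $\alpha^{-1}$. So $\mu(\alpha)$ is, up to sign, the alternating sum of the multiplicities of $\alpha$ in the $D^n$. Lemma \ref{liso} then gives $\mu(\alpha)\inv_v(\alpha)=0$. Lemma \ref{lreal} gives the same for real $v$. Hence $e(\alpha)$ divides $\mu(\alpha)$, and we may put
\[N_r=\bigoplus_\alpha N(\alpha)^{\oplus\,\mu(\alpha)/e(\alpha)},\]
where $\alpha$ runs through the inverse roots of $P_r$ up to conjugacy. By Proposition \ref{pHT}, Frobenius acts semisimply on $H^{i+r}_l(N_r)$, with the same characteristic polynomial as on $IH^r$. This proves Theorem \ref{t1}.\qed

\begin{rk}
For $X=C$ one can avoid (ii). Restricting the Euler product to $U$ only changes zeros and poles of weight $\le i$ \cite[1.8.1]{D}. The trace formula \cite{ELS} and finiteness \cite{Ke} in rigid cohomology express the restricted product through isocrystals over $k$. This gives the $p$-adic condition for $P_1$ and $P_2$. It follows for $P_0$, since $P_2(t)=P_0(qt)$.
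\end{rk}

\section{Mixed motives of abelian type over a finite field}\label{s4}

\subsection{Motives over a base}\label{sDM}
Let $\DM(S)$ be the category of constructible Beilinson motives over $S$ \cite{CD1}. Here $S$ is either separated of finite type over $k$, or the spectrum of a function field. We use the following facts.

(M1) In the finite type case these categories have the six operations, with localisation, proper and smooth base change, purity and duality. The category $\DM(K)$ is the $2$-colimit of the $\DM(U)$, for $U$ dense open in $C$ (continuity) \cite[\S\S 14--15]{CD1}. For a field $F$, the category $\sM(F)$ embeds fully in $\DM(F)$. The motive of $f:Y\to\Spec F$ goes to $f_*\un$, and $\bL$ goes to $\un(-1)[-2]$.

(M2) There is a bounded weight structure on $\DM(S)$ \cite{H,B2}; we call its weights \emph{Chow weights}. The shift $[1]$ raises them by $1$, and every morphism from Chow weight $\le0$ to Chow weight $\ge1$ is zero. The unit object on a regular scheme has Chow weight $0$. Proper direct images and $\otimes\,\bL$ preserve Chow weights. Let $u$ be an open immersion with closed complement $i$. An object has Chow weight $\le0$ if and only if its images under $u^*$ and $i^*$ do, and Chow weight $\ge0$ if and only if its images under $u^*$ and $i^!$ do. Over a finite field, the objects of Chow weight $0$ are the Chow motives.

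(M3) In the finite type case there are realisation functors $R_l:\DM(S)\to D^b_c(S,\Q_l)$ commuting with the six operations \cite[7.2.24]{CD2}.

\subsection{Splitting by Frobenius weights}
Let $\kappa$ be a finite extension of $k$. Let $\sA_m\subset\sM(\kappa)$ be the category of motives of abelian type and weight $m$. Let $\sD_m\subset\DM(\kappa)$ be the triangulated subcategory which it generates. By \cite[Th. 4.3.2 and \S 5.2]{B1}, $\sD_m$ is closed under direct summands, and the Chow weights restrict to a bounded weight structure on $\sD_m$ with heart $\sA_m$. On the cohomology of an object of $\sD_m$, all eigenvalues of Frobenius have weight $m$.

Let $\sD=\sD(\kappa)$ be the thick subcategory generated by all the $\sA_m$. It is stable under tensor products, duals, and finite extension or restriction of scalars. The next lemma rests on an argument of Soul\'e \cite{So}; see also \cite{G}.

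\begin{lemma}\label{lorth} We have $\Hom(\sD_m,\sD_{m'})=0$ for $m\ne m'$. Every $B\in\sD$ is canonically a finite sum $\bigoplus B_m$ with $B_m\in\sD_m$.
\end{lemma}

\begin{proof}
For the first claim it suffices, by duality, to show that $\Hom(\un,P[r])=0$ for all $r$ when $P\in\sA_m$ and $m\ne0$. If $P$ is a summand of $h(Y)\otimes\bL^{-n}$, this group is a summand of $H^{2n+r}(Y,\Q(n))=K_{-r}(Y)^{(n)}_\Q$. The Frobenius of $Y$ acts on $K$-theory as the Adams operation $\psi^{|\kappa|}$, hence on this group as $|\kappa|^n$. So the Frobenius endomorphism $\pi_P$ acts as the identity on $\Hom(\un,P[r])$.

Let $Q$ be the characteristic polynomial of $\pi_P$ on $H^m_l(P)$. It has rational coefficients, because the traces of the powers of $\pi_P$ are intersection numbers. The endomorphism $Q(\pi_P)$ is homologically trivial, hence nilpotent by \S\ref{sab}. As $m\ne0$ we have $Q(1)\ne0$, so the group vanishes.

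By the first claim, the finite sums $\bigoplus B_m$ are stable under cones and direct summands. So they exhaust $\sD$, and the decomposition is canonical.
\end{proof}

We write $\sD_{\le m}$ and $\sD_{\ge m}$ for the sums of the $\sD_{m'}$ with $m'\le m$ and $m'\ge m$ respectively.

\subsection{Detecting Chow weights}
Clozel \cite{Cl} proved the following: for an abelian variety over $\bar\F_p$, there are infinitely many primes $l$ for which numerical and $l$-adic homological equivalence agree on it. Over $\bar\kappa$, a motive of abelian type is a summand of a sum of twists of the motive of one abelian variety. Thus a numerically trivial morphism between motives of abelian type over $\kappa$ has zero $l$-adic realisation for at least one $l$.

\begin{lemma}\label{lsplit} Let $d:P\to Q$ be a morphism in $\sA_m$. If $H^m_l(d)$ is injective for every $l$, then $d$ is a split monomorphism.
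\end{lemma}

\begin{proof}
Numerical motives form a semisimple abelian category \cite{J}. Lifting an idempotent, write $P=P'\oplus P''$ so that, numerically, $d$ is zero on $P'$ and a split monomorphism on $P''$. By Clozel's theorem, $H^m_l(d)$ vanishes on $H^m_l(P')$ for some $l$. So $H^m_l(P')=0$, and $P'=0$. There is therefore a morphism $d':Q\to P$ such that $d'd-1$ is numerically trivial, hence nilpotent. Then $d'd$ is invertible.
\end{proof}

\begin{lemma}\label{lwt} Let $B\in\sD_m$ and $n\in\Z$. Suppose that, for every $l$, the cohomology of $R_lB$ vanishes outside degree $n$. Then $B\simeq P[m-n]$ for some $P\in\sA_m$. In particular, $B=0$ if all its realisations vanish.
\end{lemma}

\begin{proof}
An object of $\sD_m$ of Chow weight $\le b$ is built from objects $P[b']$ with $P\in\sA_m$ and $b'\le b$. So it has no cohomology in degrees $<m-b$.

Suppose that $B$ has Chow weight $\le b$, with $b>m-n$. Choose weight decompositions in $\sD_m$:
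\[B'\to B\to P[b]\xrightarrow{\ \delta\ }B'[1],\qquad B''\to B'\to Q[b-1]\to B''[1].\]
Here $P,Q\in\sA_m$, and $B'$ and $B''$ have Chow weights $\le b-1$ and $\le b-2$. Let $d[b]$ be the composite $P[b]\to B'[1]\to Q[b]$. The realisation of $d$ is
\[H^m_l(P)\to H^{m-b+1}_l(B')\to H^m_l(Q).\]
The first map is injective because $m-b<n$, so that $H^{m-b}_l(B)=0$. The second is injective because $H^{m-b+1}_l(B'')=0$. By Lemma \ref{lsplit}, $d$ is a split monomorphism, hence so is $\delta$. Thus $B\to P[b]$ is zero and $B$ is a summand of $B'$. So $B$ has Chow weight $\le b-1$.

By descending induction, $B$ has Chow weight $\le m-n$. The same argument for $B^*\in\sD_{-m}$ shows that $B$ has Chow weight $\ge m-n$. The last assertion follows from \S\ref{sab}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

\subsection{The boundary motive}
Let $i_c:\Spec k(c)\to C$ be a closed point and let $M\in\DM(K)$. Extend $M$ to an object $M_U$ over a dense open subset $u:U\hookrightarrow C$ not containing $c$, and put
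\[\chi_c(M)=i_c^*u_*M_U\in\DM(k(c)).\]
This does not change when $U$ shrinks. By continuity it defines a functor of $M$.

\begin{prop}\label{pbd} If $M\in\sM(K)$ is of abelian type, then $\chi_c(M)\in\sD$.
\end{prop}

One could approach this through K\"unnemann's regular models of abelian varieties \cite{Ku}. The argument below needs only models of curves.

Call a smooth projective $K$-curve \emph{split semistable at $c$} if it has a regular projective model near $c$ whose fibre at $c$ is smooth apart from $k(c)$-rational nodes with rational tangents.

\begin{lemma}\label{lnode} Let $Y$ be split semistable at $c$, and let $M\in\DM(K)$. If $\chi_c(M)\in\sD$, then $\chi_c(M\otimes h(Y))\in\sD$.
\end{lemma}

\begin{proof}
Shrinking $U$, we may assume that the model is $g:\sY\to S$ with $S=U\cup\{c\}$. Let $u':\sY_U\hookrightarrow\sY$ be the inclusion, and let $\sG$ be the restriction of $u'_*g_U^*M_U$ to the fibre $\sY_c$. By the projection formula and proper base change, $\chi_c(M\otimes h(Y))=g_{c*}\sG$.

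Let $a:W\to\Spec k(c)$ be the smooth locus of $\sY_c$. By smooth base change, $\sG|_W=a^*\chi_c(M)$. Localisation on $\sY_c$ therefore gives an exact triangle
\begin{equation}\label{eqt}
\chi_c(M)\otimes a_!\un\to\chi_c(M\otimes h(Y))\to\bigoplus_y\sG_y\xrightarrow{+1},
\end{equation}
where $y$ runs through the nodes. The first term lies in $\sD$, because $W$ is a smooth projective curve minus finitely many points. It remains to see that $\sG_y\in\sD$.

The completed local ring of $\sY$ at $y$ is $\hat{\mathcal O}_{S,c}[[x_1,x_2]]/(x_1x_2-\varpi)$, where $\varpi$ is any fixed uniformiser at $c$ \cite[Cor. 10.3.22]{Li}. By Artin approximation \cite[Cor. 2.6]{Ar}, any two such pointed $S$-schemes $(\sY,y)$ have a common \'etale neighbourhood with residue field $k(c)$. By \'etale base change, the isomorphism class of $\sG_y$ thus depends only on $M$ and $c$, and not on $(\sY,y)$.

We may therefore compute $\sG_y$ on the blow-up of $\bP^1_S$ at a rational point of the fibre over $c$. This model has exactly one node, and its generic fibre is $\bP^1_K$. The middle term of \eqref{eqt} is then $\chi_c(M)\otimes(\un\oplus\bL)$. So the first two terms lie in $\sD$, and hence so does $\sG_y$.
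\end{proof}

\begin{proof}[Proof of Proposition \ref{pbd}]
We may assume that $M=h(Y)$ for a product of curves $Y$. Let $K'/K$ be a finite separable extension, corresponding to $C'\to C$. Then $M$ is a summand of the restriction of scalars of $M_{K'}$. By proper base change, $\chi_c(M)$ is a summand of the sum, over $c'\mapsto c$, of the restrictions of scalars of the $\chi_{c'}(M_{K'})$. So we may replace $K$ by $K'$.

By the semistable reduction theorem \cite[\S 10.4]{Li}, followed by an extension of the constants, we are reduced to $Y=Y_1\times\dots\times Y_n$ with all factors split semistable at $c$. By purity, $\chi_c(\un)$ is the cone of a morphism $\bL\to\un$, so it lies in $\sD$. Now apply Lemma \ref{lnode} $n$ times.
\end{proof}

\subsection{Middle extensions}

\begin{lemma}\label{lff} Let $\sN,\sN'\in\DM(C)$, and consider
\[j^*:\Hom(\sN,\sN')\to\Hom(j^*\sN,j^*\sN').\]

a) If there is an $m$ with $i_c^*\sN\in\sD_{\le m}$ and $i_c^!\sN'\in\sD_{\ge m+1}$ for all $c$, then this map is bijective.

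b) If $\sN$ and $\sN'$ have Chow weight $0$, then it is surjective.
\end{lemma}

\begin{proof}
For $u:U\hookrightarrow C$ dense open, localisation gives an exact sequence
\begin{multline*}
\bigoplus_{c\notin U}\Hom(i_c^*\sN,i_c^!\sN')\to\Hom(\sN,\sN')\\
\to\Hom(u^*\sN,u^*\sN')\to\bigoplus_{c\notin U}\Hom(i_c^*\sN,i_c^!\sN'[1]).
\end{multline*}
In a), both outer terms vanish by Lemma \ref{lorth}. In b), the last one vanishes by (M2). We conclude by continuity.
\end{proof}

From now on, $M\in\sM(K)$ is of abelian type and weight $w$.

\begin{defn}\label{dmid} A \emph{middle extension} of $M$ is an object $\sN\in\DM(C)$, with an isomorphism $j^*\sN\simeq M$, such that for every closed point $c$
\[i_c^*\sN\in\sD_{\le w},\qquad i_c^!\sN\in\sD_{\ge w+2}.\]
\end{defn}

By Lemma \ref{lff} a), a morphism between two such motives $M$ extends uniquely to their middle extensions. So a middle extension is unique up to unique isomorphism, and it is functorial. We denote it by $j_{!*}M$.

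\begin{prop}\label{pmid} The middle extension $j_{!*}M$ exists and has Chow weight $0$. For every $l$ there is a natural isomorphism
\[R_l(j_{!*}M)\simeq j_*H^w_l(M)[-w].\]
\end{prop}

\begin{proof}
1) \emph{The good points.} Write $M$ as a summand of $h(Y)\otimes\bL^n$, with $Y$ a disjoint union of products of curves. Over a suitable dense open subset $u:U\hookrightarrow C$, all these curves have smooth projective models. This gives a smooth projective model $f:\sY\to U$ of $Y$. By continuity, after shrinking $U$, the projector defining $M$ extends to a projector of $f_*\un\otimes\bL^n$. Its image $M_U$ has Chow weight $0$. The complex $R_lM_U$ has lisse cohomology sheaves, so $R_lM_U=\sF[-w]$, where $\sF$ is lisse and pure of weight $w$, with generic stalk $H^w_l(M)$.

For $c\in U$, the objects $i_c^*M_U$ and $i_c^!M_U$ are summands of $h(\sY_c)\otimes\bL^n$ and $h(\sY_c)\otimes\bL^{n+1}$. Their realisations are $\sF_c[-w]$ and $\sF_c(-1)[-w-2]$. They therefore lie in $\sA_w$ and $\sA_{w+2}$ respectively.

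2) \emph{The other points.} Let $c\notin U$. By Proposition \ref{pbd} and Lemma \ref{lorth}, $\chi_c(M)=\bigoplus_mB_{c,m}$ with $B_{c,m}\in\sD_m$. The realisation of $\chi_c(M)$ is the stalk of $Ru_*\sF[-w]$ at $c$. Its only cohomology groups are
\[H^w=H^w_l(M)^{I_c},\qquad H^{w+1}=H^w_l(M)_{I_c}(-1).\]
By \cite[1.8.1]{D}, the inertia invariants of a lisse sheaf which is pure of weight $w$ have weights $\le w$. Applying this to $\sF$ and to its dual, we see that $H^w$ has weights $\le w$ and $H^{w+1}$ has weights $\ge w+2$.

Consequently, for every $l$, the complex $R_lB_{c,m}$ is concentrated in degree $w$ if $m\le w$, is zero if $m=w+1$, and is concentrated in degree $w+1$ if $m\ge w+2$. Lemma \ref{lwt} now shows that:
\begin{itemize}
\item $B_{c,m}$ has Chow weight $m-w\le0$ for $m\le w$;
\item $B_{c,w+1}=0$;
\item $B_{c,m}$ has Chow weight $m-w-1\ge1$ for $m\ge w+2$.
\end{itemize}
Thus $\chi_c(M)=B_c^-\oplus B_c^+$, where $B_c^-\in\sD_{\le w}$ has Chow weight $\le0$ and $B_c^+\in\sD_{\ge w+2}$ has Chow weight $\ge1$.

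3) \emph{Gluing.} Define $\sN$ by an exact triangle
\[\sN\to u_*M_U\to\bigoplus_{c\notin U}i_{c*}B_c^+\xrightarrow{+1},\]
in which the second map is adjoint to the projections $\chi_c(M)\to B_c^+$. Since $i_c^!u_*=0$ for $c\notin U$, we have
\[u^*\sN=M_U,\qquad i_c^*\sN\simeq B_c^-,\qquad i_c^!\sN\simeq B_c^+[-1]\qquad(c\notin U).\]
By 1) and 2), $\sN$ is a middle extension. By the gluing property in (M2), it has Chow weight $0$.

All stalks of $R_l\sN[w]$ are concentrated in degree $0$, so this complex is a sheaf. The first map of the triangle sends it to $u_*\sF=j_*H^w_l(M)$, and by 2) this is an isomorphism on every stalk. It is the unique morphism extending the identity at the generic point, so it is natural in $M$.
\end{proof}

\begin{lemma}\label{lsum} Let $\sN\in\DM(C)$ have Chow weight $0$, and suppose that $j^*\sN=M\oplus M'$. Then $\sN\simeq j_{!*}M\oplus\sN'$, where $\sN'$ has Chow weight $0$ and $j^*\sN'\simeq M'$.
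\end{lemma}

\begin{proof}
By Lemma \ref{lff} b), the inclusion of $M$ and the projection onto $M$ extend to morphisms $j_{!*}M\to\sN\to j_{!*}M$. Their composite is the identity by Lemma \ref{lff} a).
\end{proof}

\subsection{Conclusion}
Let $\gamma:C\to\Spec k$ be the structural morphism, and put
\[h(C,M)=\gamma_*j_{!*}M.\]
By Proposition \ref{pmid} and (M2), this is a Chow motive. Part a) of Theorem \ref{t2} follows from Proposition \ref{pmid} and (M3).

\emph{Proof of} b). The conditions of Definition \ref{dmid} are stable under finite extensions of $k$, which gives the first claim.

Let $\bD$ be duality on $C$, with dualising object $\gamma^!\un=\bL^{-1}$. It exchanges $i_c^*$ and $i_c^!$, and duality over $k(c)$ exchanges $\sD_m$ and $\sD_{-m}$. So $\bD(j_{!*}M)\otimes\bL$ has generic fibre $M^*$, and its images under $i_c^*$ and $i_c^!$ lie in $\sD_{\le-w}$ and $\sD_{\ge-w+2}$. It is therefore $j_{!*}(M^*)$. As $\gamma_*$ commutes with duality, the second claim follows.

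Suppose that $M$ is a summand of $h(V)$. For each component of $V$, choose an alteration of a model as in the proof of Lemma \ref{lint}. This gives $g:\sX\to C$ and $\phi:\sX_U\to\sV$. On each component of $\sV$, the composite $\un\to\phi_*\un\to\un$ of pull-back and Gysin map is multiplication by the degree. So $h(V)$, and hence $M$, is a summand of $j^*g_*\un$. By Lemma \ref{lsum}, $h(C,M)$ is a summand of $\gamma_*g_*\un=h(\sX)$.

\emph{Proof of} c). We have $i_c^*\gamma^*\bL^n\in\sD_{2n}$ with $2n\le w+1$. By adjunction and Lemma \ref{lff} a),
\[\Hom(\bL^n,h(C,M))=\Hom(\gamma^*\bL^n,j_{!*}M)=\Hom(\bL^n,M).\]

\emph{Proof of} d). By purity, $\gamma^*N$ is a middle extension of $N_K$. Hence
\[h(C,N_K)=N\otimes h(C)=N\oplus(N\otimes h^1(C))\oplus(N\otimes\bL).\]
The representation $H^w_l(M')$ is geometrically semisimple \cite[3.4.1]{D} and has no geometric invariants, so it has no geometric coinvariants either. Thus $H^2(\bar C,j_*H^w_l(M'))=0$, and $h(C,M')$ has weight $w+1$ by a). We take $h^1(C,M)=(N\otimes h^1(C))\oplus h(C,M')$.\qed

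\begin{rk}
The hypothesis that $M$ is of abelian type served only to place its good fibres and its boundary motives in $\sD$. The conjectures of Tate and Beilinson predict that $\sD(\kappa)=\DM(\kappa)$ for every finite field $\kappa$. If so, the same proof applies to every Chow motive of weight $w$ over $K$.
\end{rk}

\section{Order of zero and regular models; proofs of Corollaries \ref{c3} and \ref{c4}}\label{s6}

\subsection{Order of zero: proof of Corollary \ref{c3}}
Put $H=h(C,M)$. Let $W$ and $W'$ be the groups $\Hom(\bL^n,H_{\bar k})$ and $\Hom(H_{\bar k},\bL^n)$ modulo numerical equivalence. They are finite-dimensional, $G_k$ acts on them through a finite quotient, and composition is a perfect pairing between them. By the definition of \eqref{eqh}, $W=\LN(M)$.

Averaging over a finite Galois group, we can lift $W$ and $W'$ equivariantly to the groups of morphisms of Chow motives. By Galois descent, these lifts define morphisms
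\[\ln(M)\otimes\bL^n\to H\to\ln(M)\otimes\bL^n\]
in $\sM(k)$, where we identify $W'$ with the dual of $W$. Their composite is the identity. This gives the decomposition in a).

By descent and averaging again, $\Hom(\bL^n,H)$ and $\Hom(H,\bL^n)$ map onto $W^{G_k}$ and $W'^{G_k}$, which are in perfect duality. So $\rho(M)=\dim W^{G_k}$. The polynomials $P_0$ and $P_2$ have odd weights, so they do not vanish at $q^{-n}$. Hence $\ord_{s=n}L(M,s)$ is the multiplicity of the eigenvalue $1$ of Frobenius on
\[H^{2n}_l(H)(n)=(W\otimes\Q_l)\oplus H^{2n}_l(T)(n).\]
This proves a).

In b), the motives $N$ and $N\otimes\bL$ have odd weights, so they contribute nothing to $W$ or $W'$. The same argument therefore splits $\ln(M)\otimes\bL^n$ off $h^1(C,M)$. Let $\sha(M)$ be the complement. The formulas follow from Theorem \ref{t2} a) and d).\qed

\begin{rk}\label{rA}
Let $M=h^1(A)$. By Poincar\'e reducibility, $A$ is isogenous to $B_K\times A'$, where $A'$ has trivial trace. By the Lang--N\'eron theorem, $H^1_l(A')$ has no geometric invariants. So Theorem \ref{t2} d) applies with $N=h^1(B)$.

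The motive $h(C,M)$ is effective, and numerically trivial divisor classes on a smooth projective $\bar k$-variety are torsion. So \eqref{eqh} has no left kernel over $\bar k$, and $\LN(M)=CH^1(M_{K\bar k})$. A polarisation identifies this group with $A(K\bar k)\otimes\Q=(A(K\bar k)/B(\bar k))\otimes\Q$. Thus $\ln(M)\simeq\ln(A)$. Finally, $H^2_l(\sha(M))(1)$ is the cokernel of the Kummer map
\[\LN(M)\otimes\Q_l\to H^1(\bar C,j_*H^1_l(A)(1)),\]
which is $V_l(\Sha(A,K\bar k))$ by \cite[Cor. 5]{K}.
\end{rk}

\subsection{Regular models: proof of Corollary \ref{c4}}
The object $g_*\un$ has Chow weight $0$ and generic fibre $\bigoplus h^i(V)$. Applying Lemma \ref{lsum} once for each $i$, we get
\[g_*\un\simeq\bigoplus_ij_{!*}h^i(V)\oplus\sN',\]
where $\sN'$ has Chow weight $0$ and $j^*\sN'=0$. By continuity, $\sN'$ vanishes on a dense open subset. So it is a finite sum $\bigoplus i_{c*}D_c$. Since $D_c=i_c^*\sN'=i_c^!\sN'$, (M2) shows that $D_c$ is a Chow motive. It remains to apply $\gamma_*$ and to take zeta functions.\qed

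\end{document}
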